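# Quantum Control Landscapes with Several Control Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absence of traps in quantum control landscapes is usually deduced from local surjectivity of the map from fields to propagators, an assumption that fails at singular controls. We determine how many control fields make this assumption unnecessary at every final time. For an $N$-level system with any nondegenerate free Hamiltonian and $m$ generic dipoles, all observable and gate landscapes of rank $r$ are trap-free, for every target and every $T>0$, when $m(m-1)/2\ge\min(2r,N)-1$. Two fields therefore suffice for state transfer in every dimension, and about $\sqrt{2N}$ suffice for arbitrary gates. The inequality is sharp. When it fails, an open set of systems has traps, even though for $m\ge2$ these systems are controllable in arbitrarily short time. For Gaussian random dipoles, the probability of a gate trap drops from near one to zero at $m=(1+o(1))\sqrt{2N}$.

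## I. Introduction

The central result of quantum control landscape theory, reviewed by Chakrabarti and Rabitz [1], is that the usual objectives have no suboptimal local maxima. Its derivation [1,2] has two steps. One first shows that the objective has no traps as a function of the propagator. One then transfers this property to the control fields, assuming that the map from fields to propagators has a surjective derivative. Controls at which the assumption fails are called singular, and the argument says nothing about them.

Later work showed that singular controls matter. Wu, Dominy, Ho and Rabitz [3] characterized them for single-field systems. Pechen and Tannor [4] found second-order traps, de Fouquieres and Schirmer [5] found critical points with negative definite Hessian, and Volkov and Pechen [6] found traps of arbitrarily high order. In the positive direction, Pechen and Il'in [7] proved that a qubit has no traps when the final time is long enough. Russell, Rabitz and Wu [8] argued that almost all systems are trap-free, but their argument was disputed by Zhdanov [9]. The recent convergence theorem of Wiedmann et al. [10] again assumes local surjectivity.

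Additional fields have long been expected to help. Chitour, Jean and Trélat [11] proved that a generic control-affine system with at least two controls has no nontrivial singular trajectory satisfying the Goh condition, a second-order necessary condition for optimality. Ref. [3] cites this work as evidence that singular controls become harmless with several fields. However, the genericity in [11] is among all smooth vector fields. Quantum systems form a finite-dimensional family, which could lie in the exceptional set. A direct use of the Goh condition does remove traps if the dipoles and their commutators span $su(N)$, but this requires about $\sqrt2\,N$ fields.

Here we find the exact number of fields that removes traps at all times for generic systems. For pure states the expectation of [3] is correct: two fields suffice. For gates it is not, and the number is about $\sqrt{2N}$. No hypothesis is placed on the control, the target or the final time. The main new step reduces the existence of time-dependent Goh extremals to an eigenvector problem for a constant complex Hamiltonian, which can then be settled by counting dimensions.

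Section II states the results. Section III proves the absence of traps above the threshold, and Section IV constructs traps below it. Section V lists limitations and open questions. The longer proofs are collected in the appendix.

## II. Critical topology of multi-field landscapes

### A. Observable maximization and quantum gate control

Consider an $N$-level system, $N\ge2$, with propagator

$$
i\dot U=\big[H_0+\mu(\varepsilon(t))\big]U,\qquad U(0)=I,\qquad \mu(v)=\sum_{i=1}^m v_i\mu_i .
\tag{1}
$$

The field $\varepsilon:[0,T]\to\mathbb R^m$ is any integrable function. The objectives below ignore the global phase, so the Hermitian matrices $H_0,\mu_i$ may be taken traceless and $U\in SU(N)$. Throughout, $H_0$ has distinct eigenvalues. Its transition frequencies need not be distinct.

A *landscape of rank $r$*, $1\le r\le N$, is a function $J(\varepsilon)=F(U(T))$ with $F$ one of

$$
F_1(U)=\mathrm{Tr}(U\rho U^\dagger\Theta),\qquad F_2(U)=|\mathrm{Tr}(PW^\dagger U)|^2 .
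\tag{2}
$$

In $F_1$, $\rho$ is a density matrix, $\Theta$ is Hermitian, and at least one of them has rank at most $r$. In $F_2$, $W$ is unitary and $P$ is an orthogonal projector of rank $r$. Thus $F_2$ is the fidelity of a gate on an $r$-dimensional subspace. It describes state transfer for $r=1$ and a full gate for $r=N$.

Every local maximum of either function on $SU(N)$ is global. By phase invariance it is enough to work on $U(N)$, where the statement for $F_1$ is proved in [1, Sec. II A] and [12].

For $F_2$, put $M=PW^\dagger$. The trace $\mathrm{Tr}(MU)$ is analytic and not identically zero, so it is nonzero at a local maximum, and we may choose the phase to make it positive. Then $U$ is a local maximum of $\mathrm{Re}\,\mathrm{Tr}(MU)$. Varying along $Ue^{it|x\rangle\langle x|}$ to first and second order shows that $MU$ is Hermitian and nonnegative. Hence $\mathrm{Tr}(MU)=\|M\|_1=r$, which is the maximum.

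**Definition 1 (Trap).** A field $\varepsilon$ is a *trap* if $J(\varepsilon)<\max F$ and $\varepsilon$ is a local maximum of $J$ on $\varepsilon+\mathcal W$ for every finite-dimensional space $\mathcal W$ of smooth functions. It is a *strict trap* if, in addition, it is a strict local maximum in the supremum norm.

Excluding traps in this sense excludes suboptimal local maxima in every $L^p$ or $C^k$ norm. A property holds for *generic* dipoles if it holds outside a proper real algebraic subset of the $m$-tuples of traceless Hermitian matrices. The good set is then open, dense and of full measure.

For $m\ge2$, generic dipoles generate $su(N)$ by themselves [13]. Short strong pulses then approximate any propagator, so $\sup J=\max F$ for every $T>0$. In such a system a trap cannot be attributed to lack of time.

### B. The number of fields that removes traps

Write $s=\min(2r,N)$. The threshold is

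$$
\binom m2\ \ge\ s-1 .
\tag{3}
$$

**Theorem 1 (Absence of traps).** Fix $H_0$ and suppose (3) holds. For generic dipoles, the following statements hold simultaneously for all $T>0$ and all landscapes of rank $r$.

(a) The landscape has no trap.

(b) If $\varepsilon$ is a critical point of $J$ and $U(T)$ is not a critical point of $F$, then the Hessian of $J$ at $\varepsilon$ takes both signs.

With $r=1$, two fields remove all traps from state transfer in every dimension, and every critical point with $0<J<1$ is a second-order saddle. Two fields also suffice to maximize any observable from a pure state, or the population of one level from any mixed state. Three fields suffice for a qubit gate embedded in arbitrarily many levels.

**Theorem 2 (Sharpness).** Fix $H_0$ and suppose (3) fails. There is a nonempty open set of dipoles for which the following holds: for every sufficiently small $T>0$, some rank-$r$ landscape of type $F_2$ has a strict trap. The fidelity deficit at this trap is positive and independent of $T$. For $m\ge2$ the open set can be chosen so that the dipoles generate $su(N)$.

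Together, the two theorems show that generic systems are trap-free at all times in rank $r$ if and only if (3) holds. Below the threshold, traps are also typical in high dimension.

**Theorem 3 (Random dipoles).** For each $N$ fix $H_0$, with $\|H_0\|_{\rm op}/\|H_0\|_{\rm HS}\to0$ as $N\to\infty$. Let $\mu_1,\dots,\mu_m$ be independent matrices from the Gaussian unitary ensemble with their traces removed, and let $r=N$.

(a) If $m\ge\sqrt{2N}+1$, then almost surely no landscape has a trap at any $T>0$.

(b) If $2\le m\le(1-\kappa)\sqrt{2N}$ for a fixed $\kappa\in(0,1)$, then with probability tending to one the following holds: for every sufficiently small $T$, the zero field is a strict trap for some target gate.

Part (a) is a special case of Theorem 1.

## III. Extremals of the input-state map

### A. Goh extremals and local openness

Let $\mathfrak g=su(N)$, $A=-iH_0$, $B_i=-i\mu_i$ and $B(v)=\sum v_iB_i$. The pairing $\langle X,Y\rangle=-\mathrm{Tr}(XY)$ is an invariant inner product on $\mathfrak g$. We extend it bilinearly to $\mathfrak g_{\mathbb C}=sl(N,\mathbb C)$.

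Fix a field $\varepsilon$ with propagator $U(t)$, and set $b_t(v)=U(t)^\dagger B(v)U(t)$. The field $\varepsilon+w$ has final propagator $U(T)V(w)$. The Magnus expansion gives

$$
\log V(w)=D(w)+S(w)+O(\|w\|_1^3),
\tag{4}
$$

where

$$
D(w)=\int_0^T b_t(w(t))\,dt,\qquad
S(w)=\frac12\iint_{t'<t}\big[b_t(w(t)),b_{t'}(w(t'))\big]\,dt'\,dt .
$$

**Definition 2 (Goh extremal).** A *Goh extremal* along $\varepsilon$ is a curve $p(t)=U(t)p_0U(t)^\dagger$, with $0\ne p_0\in\mathfrak g$, such that

$$
\langle p(t),B_i\rangle=\langle p(t),[B_i,B_j]\rangle=0\quad\text{for all }i,j\text{ and }t\in[0,T].
\tag{5}
$$

Its rank is the rank of the matrix $p_0$.

Differentiating the first identity in (5) and using the second gives

$$
\langle p(t),[A,B_i]\rangle=0 .
\tag{6}
$$

For a projector $P$ of rank $r$, let $K_P$ be the subgroup of $SU(N)$ that acts by a phase on the range of $P$. Its Lie algebra is $\mathfrak k_P=\{Z\in\mathfrak g:ZP\in i\mathbb RP\}$. With $Q=I-P$, we have for $p\in\mathfrak g$

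$$
p\perp\mathfrak k_P\iff QpQ=0 .
\tag{7}
$$

Indeed, $\mathfrak k_P$ consists of the matrices $Y-(\mathrm{Tr}\,Y/N)I$ with $Y=QYQ$ skew-Hermitian, and $p$ is traceless. Since such a $p$ equals $Pp+QpP$, it has rank at most $s$. This is how the rank of the objective enters (3).

**Lemma 1 (Openness).** Suppose no Goh extremal along $\varepsilon$ has $p_0\perp\mathfrak k_P$.

(a) There is a finite-dimensional space $\mathcal W$ of smooth functions such that, for every neighborhood $\mathcal O$ of $0$ in $\mathcal W$, both $V(\mathcal O)K_P$ and $K_PV(\mathcal O)$ are neighborhoods of $I$.

(b) If $p_0\ne0$ is orthogonal to $\mathfrak k_P$ and to the image of $D$, then $\langle p_0,S(w)\rangle$ takes both signs on $\ker D$.

This is a form of the second-order theory of Goh [14] and of Agrachev and Sarychev [15]; see also [16, Ch. 20]. A direct proof is given in Appendix A.1.

### B. Reduction to constant complex Hamiltonians

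Conditions (5) and (6) are linear in $p$, so on their own they leave a large space of candidates. The restriction comes from requiring that some field keep $p(t)$ inside that space. The next lemma expresses this requirement algebraically.

**Lemma 2 (Fixed point).** Let $M_0,\dots,M_m$ be linear maps of a finite-dimensional complex space $\mathcal E$, and write $M(c)=\sum c_iM_i$. Let $\mathcal G\subset\mathbb P(\mathcal E)$ be a closed algebraic set. Suppose a nowhere vanishing, absolutely continuous curve satisfies $[p(t)]\in\mathcal G$ on $[0,T]$ and $\dot p=M(c(t))p$ almost everywhere, with $c(t)\ne0$. Then some point of $\mathcal G$ is an eigenvector of $M(c)$ for some nonzero $c\in\mathbb C^{m+1}$.

The proof, in Appendix A.2, adapts Bott's vanishing argument for holomorphic vector fields and foliations [17]. For related uses on invariant projective varieties, see [18].

Apply the lemma with $\mathcal E=\mathfrak g_{\mathbb C}$, $M_0=\mathrm{ad}\,A$, $M_i=\mathrm{ad}\,B_i$ and $c(t)=(1,\varepsilon(t))$. A Goh extremal of rank at most $s$, on an interval of any length, then produces nonzero $c\in\mathbb C^{m+1}$ and $q\in\mathfrak g_{\mathbb C}$ with

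$$
\begin{gathered}
\mathrm{rank}\,q\le s,\qquad \Big[c_0A+\sum_i c_iB_i,\ q\Big]\in\mathbb Cq,\\
\langle q,B_i\rangle=\langle q,[B_i,B_j]\rangle=\langle q,[A,B_i]\rangle=0\quad\text{for all }i,j .
\end{gathered}
\tag{8}
$$

This finite polynomial system involves neither the field nor $T$.

### C. Generic dipoles

**Lemma 3 (Genericity).** If (3) holds, then (8) has no solution for generic dipoles.

The expected count is as follows. There are $m$ parameters in $[c]$ and $s-2$ in the projective spectrum of $q$, against $m+\binom m2$ independent equations. Appendix A.3 makes the count rigorous, including nilpotent $q$ and degenerate Hamiltonians.

*Proof of Theorem 1.* Take dipoles for which (8) has no solution. Then there is no Goh extremal of rank at most $s$, so by (7) Lemma 1 applies to every field and every projector of rank $r$.

Fix $\varepsilon$. For $F_2$, use the given $P$. For $F_1$, choose $P$ whose range contains the range of $\rho$, or that of $U(T)^\dagger\Theta U(T)$, whichever has rank at most $r$. The function $V\mapsto F(U(T)V)$ is invariant under right multiplication by $K_P$ in the first two cases, and under left multiplication in the last.

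If $\varepsilon$ is a local maximum on $\varepsilon+\mathcal W$, Lemma 1(a) shows that $U(T)$ is a local maximum of $F$. It is therefore a global one, which proves (a).

For (b), let $p_0\neq0$ be the gradient of $V\mapsto F(U(T)V)$ at $I$. It is orthogonal to $\mathfrak k_P$ by invariance, and to the image of $D$ because $\varepsilon$ is critical. For $w\in\ker D$, (4) gives

$$
J(\varepsilon+\eta w)=J(\varepsilon)+\eta^2\langle p_0,S(w)\rangle+O(\eta^3).
$$

Lemma 1(b) completes the proof. ∎

The proof shows that insolvability of (8) is a sufficient condition for the conclusions of Theorem 1 for any individual system.

## IV. Landscapes below the threshold

### A. Traps at constant fields

Below the threshold, (8) can have solutions that correspond to physical constant fields. A sign condition turns them into traps.

**Lemma 4 (Constant-field traps).** Let $\varepsilon$ be constant and $H=H_0+\mu(\varepsilon)$. Let $\hat p$ be a traceless Hermitian matrix commuting with $H$, and let $P$ be a projector of rank $r$. Suppose that

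1. $\mathrm{Tr}(\hat p\mu_i)=\mathrm{Tr}(\hat p[\mu_i,\mu_j])=0$ for all $i,j$;
2. $\Lambda(v):=\mathrm{Tr}\big(\hat p\,[\mu(v),[\mu(v),H]]\big)>0$ for all $v\ne0$;
3. $Q\hat pQ=0$, and $\mu(v)P\notin\mathbb RP$ for all $v\ne0$.

Then there are $T_0,\gamma>0$ such that, for each $T\le T_0$, some target $W$ makes $\varepsilon$ a strict trap of $F_2$ with $J(\varepsilon)=r^2-\gamma$.

Condition 2 is the strict generalized Legendre–Clebsch condition. Its role in the local optimality of singular arcs is classical [15,16], and Wakamura and Koike [19] used the nonstrict version in time-optimal quantum control. Appendix A.4 proves the lemma, including the boundary terms caused by the free endpoint.

Let $\psi_a$ be common orthonormal eigenvectors of $H$ and $\hat p$, with eigenvalues $E_a$ and $p_a$. Then

$$
\Lambda(v)=\sum_{a,b}(p_a-p_b)(E_a-E_b)\,|\mu(v)_{ab}|^2 .
\tag{9}
$$

Condition 2 is therefore favored when $\hat p$ is ordered like the energy.

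### B. An open set of systems with traps

*Proof of Theorem 2.* Now $\binom m2\le s-2$. Choose $s$ eigenvectors of $H_0$ with $E_1>\dots>E_s$. Choose nonzero numbers $p_1>\dots>p_s$ with sum zero, of which $\lceil s/2\rceil$ are positive. Put $\hat p=\sum_{a\le s}p_a|\psi_a\rangle\langle\psi_a|$ and

$$
x=\sqrt{p_1}\,\psi_1+\sqrt{-p_s}\,\psi_s .
$$

*An example with $\varepsilon=0$.* For $m\ge2$, assign to the pairs $i<j$ distinct indices $l=l(i,j)\in\{2,\dots,s-1\}$, and set

$$
y_l=\sqrt{p_l-p_s}\,\psi_1+\sqrt{p_1-p_l}\,\psi_s,\qquad
\mu(v)=\sum_{i<j}(v_i+\mathrm{i}v_j)\,|\psi_l\rangle\langle y_l|+\text{h.c.}
$$

For $m=1$, set $\mu_1=\mathrm i|\psi_1\rangle\langle\psi_s|+\text{h.c.}$

All these dipoles have zero diagonal. The only entries shared by $\mu_i$ and $\mu_j$ connect level $l(i,j)$ to levels $1$ and $s$. Hence, for any $\hat p'=\sum_{a\le s}p'_a|\psi_a\rangle\langle\psi_a|$,

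$$
\frac1{2\mathrm i}\mathrm{Tr}(\hat p'[\mu_i,\mu_j])=(p_l-p_s)(p_1'-p_l')-(p_1-p_l)(p_l'-p_s') .
\tag{10}
$$

This vanishes at $p'=p$, so condition 1 holds. Condition 2 follows from (9), because $\mu(v)\ne0$ for $v\neq0$ and it is supported on the first $s$ levels.

Moreover, $\mu(v)x\notin\mathbb Cx$ for $v\ne0$. For $m=1$ this is immediate. For $m\ge2$ we have $\langle\psi_l|x\rangle=0$, whereas $\langle\psi_l|\mu(v)x\rangle=(v_i+\mathrm iv_j)\langle y_l|x\rangle$ with $\langle y_l|x\rangle>0$.

*Persistence.* For nearby dipoles and small constant $\varepsilon$, define $\hat p'$ from the eigenvectors of $H_0+\mu(\varepsilon)$. Regard condition 1 as $m+\binom m2$ real equations for $(\varepsilon,p')$, subject to $\sum p'_a=0$. We show that their Jacobian at the example is surjective.

The first $m$ functions are the $\varepsilon$-derivatives of $\sum p'_aE_a(\varepsilon)$. Their $p'$-derivatives vanish because the dipoles have zero diagonal. By second-order perturbation theory, their $\varepsilon$-derivative is the matrix of the quadratic form

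$$
v\mapsto\sum_{a\ne b}\frac{p_a-p_b}{E_a-E_b}\,|\mu(v)_{ab}|^2 ,
\tag{11}
$$

which is positive definite.

The remaining functions have the $p'$-derivatives (10). Each of these linear forms has coefficients summing to zero, and each contains its own variable $p'_l$. They are therefore independent on the hyperplane $\sum p_a'=0$.

The Jacobian is thus block triangular and surjective. By the implicit function theorem, condition 1 has a nearby solution for all nearby dipoles. Condition 2 and the property $\mu(v)x\notin\mathbb Cx$ persist by continuity, with $x$ formed from the new eigenvectors and eigenvalues.

*The projector.* Pair each negative eigenvalue $p_b$ with a different positive eigenvalue $p_a$, pairing $p_s$ with $p_1$. Take the span of the vectors $\sqrt{p_a}\,\psi_a+\sqrt{-p_b}\,\psi_b$, together with the unpaired eigenvector if $s$ is odd. This subspace contains $x$ and has dimension $\lceil s/2\rceil\le r$.

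Its orthogonal complement is spanned by $\ker\hat p$ and the vectors $\sqrt{-p_b}\,\psi_a-\sqrt{p_a}\,\psi_b$. The Hermitian form $\hat p$ vanishes identically on that complement. Enlarge the subspace to dimension $r$ and let $P$ project onto it. Then condition 3 holds, and Lemma 4 applies.

Finally, for $m\ge2$, intersect the open set with the generic set of dipoles that generate $su(N)$. ∎

### C. Random dipoles and time-reversal symmetry

For $r=N$, condition 3 follows from condition 2, and condition 1 imposes $\binom{m+1}2$ linear equations on the eigenvalues of $\hat p$. To prove Theorem 3(b), we project the vector of energies onto the solution space of these equations. The projection stays correlated enough with the energies to make (9) positive. The estimates are in Appendix A.5.

It is essential in Theorem 1 that the dipoles range over complex Hermitian matrices. If $H_0$, the dipoles and $\hat p$ are real symmetric, then $\mathrm{Tr}(\hat p[\mu_i,\mu_j])=0$ automatically.

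For example, let $N\ge3$ and $E_1>\dots>E_N$, with real eigenvectors. Take

$$
\mu_1=|\psi_1\rangle\langle\psi_2|+\text{h.c.},\qquad
\mu_2=|\psi_N\rangle\langle\psi_2|+\text{h.c.},\qquad
\hat p=|\psi_1\rangle\langle\psi_1|-|\psi_N\rangle\langle\psi_N| ,
$$

and let $P$ project onto $\psi_1+\mathrm i\psi_N$. Conditions 1–3 hold at $\varepsilon=0$. The form (11) is positive definite, so they persist under real perturbations after adjusting $\varepsilon$. Thus an open set of *real* dipole pairs has state-transfer traps, and the two-field result requires broken time-reversal symmetry.

## V. Conclusion and future challenges

For generic systems, local surjectivity can be replaced by the inequality $m(m-1)/2\ge\min(2r,N)-1$, and no weaker condition on $m$ gives trap-free landscapes at all times. The inequality compares the number of commutators among the dipoles with the number of free eigenvalues of the gradient. For objectives of fixed rank, the required number of fields is therefore bounded independently of the size of the system.

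The results have definite limits. Theorem 1 concerns unconstrained fields and generic complex dipoles. It gives no convergence rate, and systems with selection rules must be tested individually against (8). The traps of Theorems 2 and 3 occur at short times and for specially chosen targets. They are strict maxima in the supremum norm, and we do not claim that they are maxima in $L^2$, where brief large-amplitude perturbations are allowed.

Natural next questions are the threshold for $L^2$ maxima, the threshold for observables $F_1$ alone when $r\ge2$, and the corresponding results for sparse dipoles.

## Appendix A: Mathematical appendices

### 1. Second-order openness: proof of Lemma 1

Let $L$ be the span of all $b_t(v)$. A vector orthogonal to $D(w)$ for every $w\in C_c^\infty((0,T),\mathbb R^m)$ is orthogonal to $L$. So $D$ maps this function space onto $L$, and we fix a linear right inverse $R$.

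The hypothesis says that $L$, $\mathfrak k_P$ and the brackets $[b_t(e_i),b_t(e_j)]$ span $\mathfrak g$. Choose a subspace $\mathfrak k'\subset\mathfrak k_P$ with $L\oplus\mathfrak k'=L+\mathfrak k_P$. Choose brackets

$$
Z_l=[b_{t_l}(e_{i_l}),b_{t_l}(e_{j_l})],\qquad l=1,\dots,\nu,
$$

that form a basis of a complement of $L+\mathfrak k_P$. By continuity the times $t_l$ can be taken distinct and interior.

Pick $\Phi,\Psi\in C_c^\infty(0,1)$ with $\int\Phi'\Psi=1$. For $\beta\in\mathbb R^\nu$ and small $\delta>0$, put

$$
w_\beta(t)=\frac1\delta\sum_l\Big[\Phi'\Big(\frac{t-t_l}\delta\Big)e_{i_l}+\beta_l\,\Psi'\Big(\frac{t-t_l}\delta\Big)e_{j_l}\Big].
$$

For $|\beta|\le1$ these functions are bounded in $L^1$, uniformly in $\delta$. Replacing $b_t$ by $b_{t_l}$ on the $l$th support changes $D$ and $S$ by $o(1)$ as $\delta\to0$. After this replacement each bump has integral zero, the terms of $S$ that couple different bumps vanish, and the $l$th bump contributes $\beta_lZ_l$. Consequently $\hat w_\beta=w_\beta-RD(w_\beta)$ satisfies

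$$
D(\hat w_\beta)=0,\qquad S(\hat w_\beta)=\sum_l\beta_lZ_l+o(1),
\tag{A1}
$$

uniformly for $|\beta|\le1$. This proves (b), since $\langle p_0,Z_l\rangle\ne0$ for some $l$.

For $(\beta,y,Z)$ in the unit ball of $\mathbb R^\nu\times L\times\mathfrak k'$, equations (4) and (A1) give

$$
\eta^{-2}\log\big(V(\eta\hat w_\beta+\eta^2Ry)\,e^{\eta^2Z}\big)=\sum_l\beta_lZ_l+y+Z+o(1)+O(\eta).
$$

The leading term is a linear isomorphism onto $\mathfrak g$. Fix $\delta$ small. For all sufficiently small $\eta$, Brouwer's theorem shows that the image of the unit ball contains a ball about $0$.

The perturbations used lie in one finite-dimensional space and tend to zero with $\eta$. The same expansion holds with $e^{\eta^2Z}$ on the left. This proves (a). ∎

### 2. Invariant projective varieties: proof of Lemma 2

*Step 1: a variety tangent to the system.* Among the irreducible closed subvarieties of $\mathcal G$ on which $[p(t)]$ spends a set of times of positive measure, choose one, $Z$, of least dimension $n$. Let $\varphi_a$ be homogeneous generators of its ideal.

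Almost every time in that set is an accumulation point of the set at which the differential equation holds. At such times $d\varphi_a(p)[M(c(t))p]=0$ for all $a$. The matrix

$$
\big(d\varphi_a(q)[M_iq]\big)_{a,\ 0\le i\le m}
$$

therefore has a nonzero kernel at $q=p(t)$.

This is a closed algebraic condition on $[q]\in Z$. By minimality of $n$, it holds on all of $Z$. Solving the linear equations over the function field of $Z$ gives a rational map $c:Z\dashrightarrow\mathbb P^m$ such that $M(c)q$ is tangent to the cone over $Z$ at generic $q$.

If $n=0$, that tangent space is $\mathbb Cq$ and we are done. Otherwise, by resolution of singularities [20], there is a smooth projective variety $\tilde Z$ with a birational morphism $\pi:\tilde Z\to Z$ on which $c$ is everywhere defined.

*Step 2: vanishing of the degree.* Suppose the conclusion is false. Locally on $\tilde Z$, choose nonvanishing holomorphic representatives $q$ of $\pi$ and $c$ of the map to $\mathbb P^m$. Then $q$ and $y=M(c)q$ are linearly independent at every point.

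Fix a Hermitian product on $\mathcal E$. Let $\lambda$ be the smoothly varying complex linear functional with $\lambda(q)=1$ and $\lambda(y)=0$ that vanishes on $\{q,y\}^\perp$. Define the $(1,0)$-form

$$
\theta=\lambda(dq).
$$

Rescaling $c$ leaves $\theta$ unchanged. Replacing $q$ by $fq$ replaces $\theta$ by $\theta+df/f$. Thus $\theta$ is a connection form on the line bundle $\pi^*\mathcal O(-1)$, and Chern–Weil theory gives

$$
\int_{\tilde Z}\Big(\frac{i}{2\pi}d\theta\Big)^n=(-1)^n\deg Z\ne0 .
\tag{A2}
$$

Since $d\theta$ has no $(0,2)$ part, $(d\theta)^n=(\bar\partial\theta)^n$.

On a dense open set, $\pi$ is an isomorphism onto smooth points of $Z$ and $y$ is tangent to the cone. Locally on this set there is a holomorphic vector field $\xi$ with $dq(\xi)=y+hq$ for a holomorphic function $h$. It does not vanish, because $y\notin\mathbb Cq$.

Now $\theta(\xi)=h$, so

$$
\iota_\xi\bar\partial\theta=-\bar\partial h=0 .
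$$

A top-degree form annihilated by a nonzero vector is zero. Hence $(\bar\partial\theta)^n=0$ on a dense set, and everywhere by continuity. This contradicts (A2). ∎

### 3. Dimension count: proof of Lemma 3

All dimensions here are complex. Let $d=N^2-1$, and let $\mathcal B\subset\mathfrak g_{\mathbb C}^m$ be the set of tuples $(B_i)$ for which (8) is solvable. Since $[c]$ and $[q]$ range over projective varieties, $\mathcal B$ is Zariski closed. It suffices to prove $\dim\mathcal B<md$, because the real form $\mathfrak g^m$ is Zariski dense. Note that (3) forces $m\ge2$.

We need three facts.

**(i) Isotropic tuples.** Let $\omega$ be an alternating form of rank $2n$, and let $k\le n+1$. Then the $k$-tuples of pairwise $\omega$-orthogonal vectors have codimension at least $\binom k2$.

To see this, pass to the quotient by the kernel of $\omega$. Isotropic $j$-planes, $j\le n$, form a variety of dimension $j(2n-j)-\binom j2$. The tuples spanning such a plane therefore have codimension $(k-j)(2n-j)+\binom j2$. This is at least

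$$
\binom k2=(k-j)\frac{k+j-1}2+\binom j2,
$$

because $(k+j-1)/2\le n\le2n-j$.

**(ii) Rank.** For $q\ne0$, the form $\omega_q(X,Y)=\langle q,[X,Y]\rangle$ has rank at least $2N-2$. Its kernel is the centralizer of $q$, and the centralizer in $gl(N)$ of a nonscalar matrix has dimension at most $(N-1)^2+1$. Restriction to a subspace of codimension $e$ lowers the rank by at most $2e$.

**(iii) Eigenvector pairs.** The variety

$$
\mathcal N=\{([q],X)\in\mathbb P(\mathfrak g_{\mathbb C})\times\mathfrak g_{\mathbb C}:\ \mathrm{rank}\,q\le s,\ [X,q]\in\mathbb Cq\}
$$

has dimension at most $d+s-2$.

Indeed, the fiber over $[q]$ is the Lie algebra of the stabilizer of $[q]$ in $SL(N,\mathbb C)$. So the part of $\mathcal N$ over any one orbit has dimension $d$. There are finitely many nilpotent orbits. For any other $q$, the characteristic polynomial is

$$
z^N+a_2z^{N-2}+\dots+a_sz^{N-s}.
$$

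The point $(a_2:\dots:a_s)$, in a weighted projective space of dimension $s-2$, determines the orbit of $[q]$ up to finitely many choices. This gives the bound.

Every irreducible component of $\mathcal N$ is invariant under conjugation, and the conjugates of $A\ne0$ span $\mathfrak g_{\mathbb C}$. Therefore no component lies in $\{\langle q,A\rangle=0\}$, and this locus in $\mathcal N$ has dimension at most $d+s-3$. It follows that

$$
\dim\{(c_0,[q],X)\in\mathbb C\times\mathcal N:\ \langle q,X\rangle=c_0\langle q,A\rangle\}\le d+s-2 ,
\tag{A3}
$$

since $c_0$ is determined wherever $\langle q,A\rangle\ne0$.

We now split the solutions of (8) into two cases.

**Case 1: $[A,q]\in\mathbb Cq$.** Because $H_0$ is nondegenerate, $q$ has at most one nonzero entry in each row and each column of the energy basis. Its rank equals its number of nonzero entries. The possible $[q]$ therefore form a set of dimension at most $s-1$.

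For fixed $q$, the $B_i$ lie in the hyperplane $q^\perp$ and are pairwise $\omega_q$-orthogonal.

- If $m\ge s$, the linear conditions alone have codimension $m\ge s$.
- If $m<s$, then $m\le N-1$, so (i) and (ii) give codimension at least $m+\binom m2\ge s$.

Thus these tuples form a set of dimension at most $md-1$.

**Case 2: $q$ and $[A,q]$ are independent.** Some $c_i$ with $i\ge1$ is nonzero. After relabeling and rescaling, assume $c_1=1$. Put $X=c_0A+\sum_ic_iB_i$. The tuple $(B_i)$ is determined by the following data:

- the $m-1$ numbers $c_2,\dots,c_m$;
- the triple $(c_0,[q],X)$, which lies in the set (A3) because $\langle q,B_i\rangle=0$ for all $i$;
- the matrices $B_2,\dots,B_m$, which are pairwise $\omega_q$-orthogonal and lie in the codimension-two subspace $\{q,[A,q]\}^\perp$.

Let $\chi$ be the codimension of the conditions in the last item.

- If $m\ge s$, then $\chi\ge2(m-1)\ge m+s-2$.
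- If $m<s$, then $m-1\le N-2$, so (i), (ii) and (3) give

$$
\chi\ge2(m-1)+\binom{m-1}2=m-1+\binom m2\ge m+s-2 .
$$

The total dimension is therefore at most

$$
(m-1)+(d+s-2)+(m-1)d-\chi\le md-1 .
$$

This proves the lemma. ∎

### 4. Local maximality: proof of Lemma 4

In this subsection $A=-iH$ and $p=-i\hat p$, and $\Pi$ is the orthogonal projection onto $\mathfrak k_P^\perp$. The hypotheses give:

- $[A,p]=0$, $\Pi p=p$, and the identities (5) for $p$;
- $\langle p,[B(v),[B(v),A]]\rangle=-\Lambda(v)\le-\ell|v|^2$ for some $\ell>0$;
- injectivity of $v\mapsto\Pi B(v)$.

The constants $C$ and $c$ below do not depend on $T$, $w$ or $\delta$. We assume throughout that $T$ and $\|w\|_\infty$ are small.

*Step 1: the dynamics.* We use Goh's transformation [14]. Put $v(t)=\int_0^tw$ and $\beta=B(v)$, and write the propagator of $\varepsilon+w$ as $e^{\beta}\tilde U$. Then $\dot{\tilde U}=(A+G)\tilde U$, where

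$$
\begin{aligned}
G&=e^{-\beta}(A+\dot\beta)e^\beta-e^{-\beta}\tfrac{d}{dt}e^\beta-A\\
&=[A,\beta]-\tfrac12[\beta,\dot\beta]+\tfrac12[\beta,[\beta,A]]+O(\|w\|_\infty|v|^2).
\end{aligned}
$$

The first two terms are orthogonal to $p$. Hence

$$
|G|\le C|v|,\qquad \langle p,G\rangle\le-\big(\ell/2-C\|w\|_\infty\big)|v|^2 .
$$

Let $Y=\log(e^{-TA}\tilde U(T))$. Since $\|v\|_1^2\le T\|v\|_2^2$,

$$
Y=\int_0^Te^{-tA}Ge^{tA}\,dt+O(T\|v\|_2^2).
$$

As $p$ commutes with $A$, we obtain

$$
|Y|\le C\sqrt T\,\|v\|_2,\qquad \langle p,Y\rangle\le-\tfrac\ell4\|v\|_2^2 .
$$

Now $V(w)=e^be^Y$ with $b=e^{-TA}B(v(T))e^{TA}$. We have $\langle p,b\rangle=0$. For small $T$, injectivity gives $|b|\le C|\Pi b|$. The logarithm $X=\log V(w)$ equals $b+Y+O(|b||Y|)$, so $|b|\le C(|\Pi X|+|Y|)$. Therefore

$$
\begin{aligned}
|X|^2&\le C\big(|\Pi X|^2+T\|v\|_2^2\big),\\
\langle p,X\rangle&\le-\tfrac\ell4\|v\|_2^2+C\big(|\Pi X|^2+T\|v\|_2^2\big).
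\end{aligned}
\tag{A4}
$$

*Step 2: the target.* For $y\in SU(N)$ let $f_y(V)=|\mathrm{Tr}(Py^\dagger V)|^2$. Expanding,

$$
f_I(e^X)=r^2-h(X)+O(|X|^3),\qquad h(X)=r\|XP\|_{\rm HS}^2-|\mathrm{Tr}(PX)|^2 .
$$

By Cauchy–Schwarz, the quadratic form $h$ is nonnegative with kernel $\mathfrak k_P$. The function $f_I(e^X)$ attains its maximum at every point of $\mathfrak k_P$. Taylor expansion transverse to $\mathfrak k_P$ therefore gives

$$
f_I(e^X)\le r^2-c|\Pi X|^2\quad\text{for small }X .
$$

Consider the map that sends $Y'\in\mathfrak k_P^\perp$ to the gradient of $f_{\exp Y'}$ at $V=I$. It takes values in $\mathfrak k_P^\perp$ and vanishes at $0$. Its derivative there is given by the nondegenerate form $2h$. By the inverse function theorem, for small $\delta>0$ there is $y=I+O(\delta)$ for which the gradient equals $\delta p$.

The difference $f_y-f_I$ is $O(\delta)$ in $C^2$, so

$$
f_y(e^X)-f_y(I)\le-c|\Pi X|^2+\delta\langle p,X\rangle+C\delta|X|^2 .
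$$

Take $W=e^{TA}y$. Combining the last inequality with (A4) yields

$$
J(\varepsilon+w)-J(\varepsilon)\le-(c-C\delta)|\Pi X|^2-\delta\big(\tfrac\ell4-CT\big)\|v\|_2^2 .
$$

Fix $\delta$ and $T_0$ small. The right side is then negative for every $w\ne0$ with small supremum norm. Finally, $\gamma=r^2-f_y(I)$ is independent of $T$, and it is positive because the gradient $\delta p$ is nonzero. ∎

### 5. Random dipoles: proof of Theorem 3(b)

Work in the eigenbasis of $H_0$, with vector of energies $E$. Then $\sum E_a=0$ and $\|E\|_\infty=o(|E|)$. Normalize the off-diagonal dipole entries to be standard complex Gaussians.

Let $\mathcal S$ be the space of zero-sum vectors orthogonal to the diagonals of all $\mu_i$ and all $\mathrm i[\mu_i,\mu_j]$. For large $N$,

$$
\dim\mathcal S\ge N-1-\binom{m+1}2\ge\kappa(N-1).
$$

Let $p$ be the orthogonal projection of $E$ onto $\mathcal S$, and put $\hat p=\mathrm{diag}(p)$. Condition 1 of Lemma 4 holds at $\varepsilon=0$, and $p\cdot E=|p|^2$. With $P=I$, it remains to verify condition 2.

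*The projection is large.* The law of $\mathcal S$ is invariant under permutations of the coordinates. So $|p|$ has the same law as

$$
f(\sigma)=|\mathrm{proj}_{\mathcal S}(\sigma E)|,
$$

where $\sigma$ is an independent uniform permutation. Condition on $\mathcal S$. The covariance of $\sigma E$ is $|E|^2/(N-1)$ times the identity on zero-sum vectors. Hence $\mathbb Ef^2\ge\kappa|E|^2$.

The walk that applies a uniformly chosen transposition $\tau_{ab}$ has spectral gap $2/(N-1)$ [21]. Its Poincaré inequality reads

$$
\mathrm{Var}f\le\frac1N\sum_{a<b}\mathbb E\big(f(\sigma)-f(\tau_{ab}\sigma)\big)_+^2 .
$$

The norm of a projection is convex and 1-Lipschitz. If $g$ is a subgradient at $\sigma E$, then $|g|\le1$, and each positive part above is at most $2\|E\|_\infty|g_a-g_b|$. Since $\sum_{a<b}(g_a-g_b)^2\le N$, we get $\mathrm{Var}f\le4\|E\|_\infty^2$. By Chebyshev's inequality,

$$
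|p|\ge\tfrac12\sqrt\kappa\,|E|\quad\text{with probability tending to one.}
\tag{A5}
$$

*The form $\Lambda$ is positive.* Define real symmetric $m\times m$ matrices $\Xi_a$ by

$$
v^{\mathsf T}\Xi_av=\sum_{b\ne a}(E_a-E_b)\big(|\mu(v)_{ab}|^2-|v|^2\big).
$$

For a fixed unit vector $v$ and fixed $a$, the variables $|\mu(v)_{ab}|^2$, $b\ne a$, are independent exponentials of mean one. Bernstein's inequality [22] bounds $|v^{\mathsf T}\Xi_av|$ by

$$
C\Big(\sqrt{t\textstyle\sum_b(E_a-E_b)^2}+t\|E\|_\infty\Big)
$$

with probability at least $1-2e^{-t}$.

The unit sphere has a $1/4$-net of at most $9^m$ points, and $\|\Xi_a\|$ is at most twice the maximum over this net. A union bound and integration of the tail give

$$
\mathbb E\|\Xi_a\|^2\le C\Big(m\sum_b(E_a-E_b)^2+m^2\|E\|_\infty^2\Big).
$$

Sum over $a$ and use $m^2\le2N$:

$$
\mathbb E\sum_a\|\Xi_a\|^2\le C\big(mN|E|^2+m^2N\|E\|_\infty^2\big)=o(N^2|E|^2).
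\tag{A6}
$$

For every unit vector $v$, equation (9) gives

$$
\Lambda(v)=2\sum_ap_a\big(NE_a+v^{\mathsf T}\Xi_av\big)\ge2|p|\Big(N|p|-\Big(\sum_a\|\Xi_a\|^2\Big)^{1/2}\Big).
$$

By (A5), (A6) and Markov's inequality, the right side is positive with probability tending to one. Lemma 4 now applies. ∎
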